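\documentclass{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
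\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The Euler scheme for the derivative process]{A short proof of convergence of the Euler scheme for the derivative process of a reflected diffusion in a convex polyhedral domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lipshutz and Ramanan estimate sensitivities of a reflected diffusion in a convex polyhedron by simulating an Euler scheme for the diffusion and its derivative process. We give a shorter proof of their main theorem, which states that the scheme converges almost surely and is uniformly integrable. The proof rests on one deterministic estimate: the derivative map sends step functions to functions of bounded variation, with a bound that does not depend on the number of visits to the boundary. Combined with Helly's theorem, this gives continuity of the derivative map without constructing time changes. Combined with Young's inequality, it gives convergence of the scheme path by path, as the step size tends to zero through all positive reals.
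\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Reflected diffusions in convex polyhedra model queueing networks in heavy traffic and particles that interact through their ranks. In such models one often needs the gradient of an expected cost with respect to the initial condition, the coefficients or the directions of reflection. Lipshutz and Ramanan \cite{LRpath} expressed these sensitivities through the derivative process, which follows the linearized equation inside the domain and is projected obliquely whenever the diffusion touches the boundary. In \cite{LR} they introduced an Euler scheme for the diffusion and its derivative process. Their main theorem \cite[Theorem 3.6]{LR} states that the scheme converges almost surely and is uniformly integrable, so that the resulting Monte Carlo estimator is asymptotically unbiased. The purpose of this work is to give a shorter proof of that theorem under the same assumptions. (Comparisons with \cite{LR}, and its statement numbers, refer to the arXiv version of November 2017.)

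The difficulty is that the derivative process can jump infinitely often in a bounded interval, and the scheme meets the boundary at different times from the diffusion. In \cite{LR} this is overcome by a continuity theorem for a deterministic linear map, the derivative map. Its proof \cite[Section 9]{LR} builds time changes that match the boundary visits of two paths, using an induction on the number of faces that meet at a point and a second induction over the visits. It also relies on the existence theory of \cite{LRdir}. We do not match visits. We show instead that, for a step input, the total variation of the output is bounded however many visits there are. Helly's theorem then supplies a limit, and a computation near a single time identifies the limit and gives convergence in the $J_1$-topology.

The same bound settles the mode of convergence. The stochastic estimates of \cite[Sections 7 and 8]{LR} are in $L^p$, and by themselves they give almost sure convergence only along subsequences. We prove the theorem as it is stated, with no restriction on the step sizes. Because boundary times are sparse, the variation bound implies that the constraining term has bounded $q$-variation for some $q<2$. The scheme therefore solves a linear equation that involves only Young integrals, and the Neumann series of this equation converges term by term. Most of Sections \ref{sec:EulerRD} and \ref{sec:EulerDP} serves only to obtain this almost sure statement.

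Several ingredients come from earlier work. The approximation of inputs by step functions, and the comparison with a constant near a corner, are taken from the proof in \cite{LR}. Lemmas \ref{lem:norm} and \ref{lem:sup} are known \cite{LRdir,LR}, and we reprove them by the method of Dupuis and Ishii \cite{DI}. Contraction of products of oblique projections was studied in \cite{LRdir,LRstat} and, earlier, by Krej\v{c}\'i and Vladimirov \cite{KV}, who showed under a transversality condition that the Skorokhod map is Lipschitz in $W^{1,1}$. Lemma \ref{lem:BV} is an estimate of the same kind, which we deduce in a few lines from the supremum bound. Variation norms and Young integrals were applied to reflected equations by Aida \cite{Aida} and by Falkowski and S{\l}omi\'nski \cite{FS}. Burdzy and Lee \cite{BL} gave a deterministic treatment of products of projections in smooth domains. Our moment estimates follow the usual pattern for Euler schemes, as in S{\l}omi\'nski \cite{Slo}.

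To summarize, this work contains:
\begin{itemize}
\item A variation bound for the derivative map, and existence of the map along every RCLL path (Proposition \ref{prop:dm}).
\item A compactness proof of continuity of the derivative map (Theorem \ref{thm:cont}).
\item A pathwise proof of convergence of the Euler scheme (Theorem \ref{thm:main}), and asymptotic unbiasedness of the estimator (Corollary \ref{cor:main}).
\end{itemize}
Apart from classical results in analysis and stochastic calculus, we quote only the Lipschitz estimate \eqref{eq:SM} and the facts collected in Theorem \ref{thm:known}.

\subsection{Outline}

Section \ref{sec:background} recalls the setting and Section \ref{sec:main} states the main results. Section \ref{sec:det} contains the deterministic estimates and the statement of the continuity theorem. The schemes for the diffusion and for its derivative process are treated in Sections \ref{sec:EulerRD} and \ref{sec:EulerDP}. The continuity theorem is proved in Section \ref{sec:cont}, which depends only on Lemma \ref{lem:norm} and Section \ref{sec:det}.

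\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix. A matrix is said to lie in a subspace of $\R^J$ if all its columns do. The space of right-continuous functions with left limits (RCLL) from $[0,\infty)$ to a set $E$ is $\D(E)$, and it carries the $J_1$-topology. We set $f(0-)\doteq0$. A \emph{step function} is a piecewise constant RCLL function with finitely many jumps in bounded intervals. For $a\in(0,1)$ and $q\geq1$, let
\begin{gather*}
\norm{f}_t\doteq\sup_{s\leq t}|f(s)|,\qquad [f]_{a,t}\doteq\sup_{0\leq s<u\leq t}\frac{|f(u)-f(s)|}{(u-s)^a},\\
\Var_q(f,t)\doteq\sup_{0\leq u_0<\dots<u_n\leq t}\Big(|f(u_0)|^q+\sum_{k=1}^n|f(u_k)-f(u_{k-1})|^q\Big)^{1/q},
\end{gather*}
with $[f]_{a,t}\doteq0$ for $t\leq0$. Directly from the definitions, for $a<a'$,
\begin{equation}\label{eq:interp}
\Var_q(f,t)\leq(2\norm{f}_t)^{1-1/q}\Var_1(f,t)^{1/q},\qquad [f]_{a,t}\leq(2\norm{f}_t)^{1-a/a'}[f]_{a',t}^{a/a'}.
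\end{equation}

We work on a filtered probability space satisfying the usual conditions, with a $K$-dimensional Brownian motion $W=(W^1,\dots,W^K)$. We put $W^0(t)\doteq t$, and sums over $k$ that involve $W^k$ run from $0$ to $K$. The $L^p$ norm of a random variable is $|\cdot|_p$. The letter $C$ denotes a finite constant that may change from line to line and never depends on the step size.

\section{Background on reflected diffusions and their sensitivities}\label{sec:background}

\subsection{A parameterized family of reflected diffusions}

Let $\I\doteq\{1,\dots,N\}$ and
$$G\doteq\{x\in\R^J:\ip{x,n_i}\geq c_i\text{ for all }i\in\I\},\qquad F_i\doteq\{x\in G:\ip{x,n_i}=c_i\},$$
where the $n_i$ are unit vectors. Let $\I(x)\doteq\{i:x\in F_i\}$. For a path $h$ in $G$ and a set of times $E$, let $\I_h(E)\doteq\bigcup_{u\in E}\I(h(u))$ index the faces that $h$ visits during $E$. We call $I\subseteq\I$ \emph{admissible} if $I\subseteq\I(x)$ for some $x\in G$. Since faces are closed, $\I(y)\subseteq\I(x)$ for all $y\in G$ near $x$.

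The parameter $\alpha$ ranges over an open set $U\subseteq\R^M$. The initial condition $x_0(\alpha)\in G$, the drift $b(\alpha,x)\in\R^J$, the dispersion $\sigma(\alpha,x)\in\R^{J\times K}$ and the directions of reflection $d_i(\alpha)\in\R^J$ are continuously differentiable, and $\ip{d_i(\alpha),n_i}=1$. The matrix $R(\alpha)$ has columns $d_i(\alpha)$. From now on we fix $\alpha$ and omit it from the notation. Primes on $x_0$ and $d_i$ denote Jacobians in $\alpha$, and $R'\ell\doteq\sum_id_i'\ell^i\in\R^{J\times M}$ for $\ell\in\R^N$. Let $\sigma_0\doteq b$, let $\sigma_1,\dots,\sigma_K$ be the columns of $\sigma$, and let $A_k(x)$ and $D_k(x)$ be the Jacobians of $\sigma_k$ in $x$ and in $\alpha$, respectively. For $I\subseteq\I$ put
$$\HH_I\doteq\{y\in\R^J:\ip{y,n_i}=0\text{ for all }i\in I\},\qquad\VV_I\doteq\operatorname{span}\{d_i:i\in I\}.$$
If $i\in\I(x_0)$, then $\ip{x_0(\cdot),n_i}$ has a minimum at $\alpha$. Hence $x_0'\in\HH_{\I(x_0)}$.

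\begin{defn}
A \emph{reflected diffusion} is a continuous adapted $G$-valued process $Z$ with
$$Z(t)=x_0+\sum_k\int_0^t\sigma_k(Z(s))\,dW^k(s)+RL(t),\qquad t\geq0,$$
where $L$ is continuous and adapted, $L(0)=0$, and each $L^i$ is nondecreasing with $dL^i$ carried by $\{t:Z(t)\in F_i\}$.
\end{defn}

\subsection{Main assumptions}

The following are the assumptions of \cite{LR}. They are in force throughout, for every value of the parameter.

\begin{ass}\label{ass:indep}
If $I$ is admissible, the vectors $d_i$, $i\in I$, are linearly independent.
\end{ass}

\begin{ass}\label{ass:B}
There are $\delta>0$ and a compact, convex, symmetric set $B\subset\R^J$ with $0$ in its interior such that $\ip{\nu,d_i}=0$ whenever $\nu$ is an inward normal to $B$ at a point $z\in\partial B$ with $|\ip{z,n_i}|<\delta$.
\end{ass}

\begin{ass}\label{ass:pi}
There is a map $\pi:\R^J\to G$ such that $\pi(x)=x$ on $G$ and $\pi(x)-x$ is always a nonnegative combination of the $d_i$, $i\in\I(\pi(x))$.
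\end{ass}

\begin{ass}\label{ass:coef}
The functions $A_k$, $D_k$ and $d_i'$ are bounded, and are H\"older continuous in $(\alpha,x)$ with some exponent $\gamma\in(0,1]$.
\end{ass}

\begin{ass}\label{ass:ell}
There is $c>0$ such that $|\sigma(x)^Ty|^2\geq c|y|^2$ for all $x\in G$ and $y\in\R^J$.
\end{ass}

\subsection{Sensitivities in terms of the derivative process}

\begin{defn}\label{def:J}
A \emph{derivative process} along $Z$ is an adapted RCLL process $\J$ in $\R^{J\times M}$ such that $\J(t)\in\HH_{\I(Z(t))}$ and
$$\J(t)=x_0'+\sum_k\int_0^t\big(D_k(Z(s))+A_k(Z(s))\J(s)\big)\,dW^k(s)+R'L(t)+\cK(t),\qquad t\geq0,$$
where $\cK(0)=0$ and $\cK(t)-\cK(s)\in\VV_{\I_Z((s,t])}$ for all $s<t$.
\end{defn}

Let $\zeta_1,\zeta_2:G\to\R$ have bounded continuous first derivatives, and regard
$$\Theta_t(\alpha)\doteq\E\Big[\int_0^t\zeta_1(Z(s))\,ds+\zeta_2(Z(t))\Big]$$
as a function of the parameter. The next theorem collects \cite[Theorem 4.3]{Ram} and \cite[Theorem 3.3, Corollaries 3.15 and 3.16]{LRpath}. Part (ii) consists of two of the four conditions of the boundary jitter property. Part (iii) is needed only for Corollary \ref{cor:main}.

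\begin{theorem}\label{thm:known}
\leavevmode
\begin{itemize}
\item[(i)] The processes $Z$ and $\J$ exist and are pathwise unique.
\item[(ii)] Almost surely, the following hold for all $t>0$. If $|\I(Z(t))|=1$, then $RL$ is nonconstant on every neighborhood of $t$. If $|\I(Z(t))|\geq2$ and $i\in\I(Z(t))$, then $\I(Z(s))=\{i\}$ at times $s<t$ arbitrarily close to $t$.
\item[(iii)] For each $t>0$, $\J$ is a.s.\ continuous at $t$. For each $t\geq0$,
$$\Theta_t'(\alpha)=\E\Big[\int_0^t\zeta_1'(Z(s))\J(s)\,ds+\zeta_2'(Z(t))\J(t)\Big].$$
\end{itemize}
\end{theorem}

\section{Main results}\label{sec:main}

Given a step size $\Delta>0$, let $t_n\doteq n\Delta$ and $\delta_nf\doteq f(t_n)-f(t_{n-1})$. The processes $Z^\Delta$, $L^\Delta$ and $\J^\Delta$ defined below are constant on each interval $[t_n,t_{n+1})$.

\subsection{Euler scheme for the reflected diffusion}

By Assumptions \ref{ass:indep} and \ref{ass:pi}, there is a unique $\xi(x)\in\R_+^N$, supported on $\I(\pi(x))$, with $\pi(x)-x=R\xi(x)$. Set $Z^\Delta(0)\doteq x_0$, $L^\Delta(0)\doteq0$ and
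$$Z^\Delta(t_n)\doteq\pi(\Xi_n),\qquad\delta_nL^\Delta\doteq\xi(\Xi_n),\qquad\text{where }\ \Xi_n\doteq Z^\Delta(t_{n-1})+\sum_k\sigma_k(Z^\Delta(t_{n-1}))\,\delta_nW^k.$$

\subsection{Euler scheme for the derivative process}

Let $\norm{\cdot}_B$ be the norm with unit ball $B$.

\begin{lem}\label{lem:norm}
If $|\ip{z,n_i}|<\delta\norm{z}_B$ for all $i\in I$, then $\norm{z}_B\leq\norm{z+w}_B$ for all $w\in\VV_I$. If $I$ is admissible, then $\R^J=\HH_I\oplus\VV_I$.
\end{lem}

\begin{proof}
We may assume $\norm{z}_B=1$. Let $\nu$ be an inward normal to $B$ at $z$. The linear functional $y\mapsto\ip{\nu,y}/\ip{\nu,z}$ is dominated by $\norm{\cdot}_B$, equals $1$ at $z$, and vanishes on $\VV_I$ by Assumption \ref{ass:B}. Evaluating it at $z+w$ proves the first claim. The choice $w=-z$ shows that $\HH_I\cap\VV_I=\{0\}$. For admissible $I$ we have $\dim\VV_I=|I|$ and $\dim\HH_I\geq J-|I|$, which proves the second claim.
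\end{proof}

For admissible $I$, let $\cL_I$ be the projection onto $\HH_I$ along $\VV_I$. Set $\J^\Delta(0)\doteq x_0'$ and
$$\J^\Delta(t_n)\doteq\cL_{\I(Z^\Delta(t_n))}\Big(\J^\Delta(t_{n-1})+\sum_k\big(D_k(Z^\Delta)+A_k(Z^\Delta)\J^\Delta\big)(t_{n-1})\,\delta_nW^k+R'\delta_nL^\Delta\Big).$$

\begin{theorem}\label{thm:main}
Almost surely, as $\Delta\downarrow0$, $(Z^\Delta,L^\Delta)\to(Z,L)$ uniformly on compact intervals and $\J^\Delta\to\J$ in $\D(\R^{J\times M})$. Moreover, for all $T<\infty$ and $p\geq2$,
\begin{equation}\label{eq:UI}
\sup_{\Delta>0}\E\big[\norm{\J^\Delta}_T^p\big]<\infty.
\end{equation}
\end{theorem}

In particular, each column of $\J^\Delta$ converges in $\D(\R^J)$, and the family $\{\J^\Delta(s):s\leq T,\ \Delta>0\}$ is uniformly integrable. Thus Theorem \ref{thm:main} contains \cite[Theorem 3.6]{LR}. It is proved in Section \ref{sec:proof}.

\begin{cor}\label{cor:main}
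For every $t\geq0$,
$$\Theta_t'(\alpha)=\lim_{\Delta\downarrow0}\E\Big[\int_0^t\zeta_1'(Z^\Delta(s))\J^\Delta(s)\,ds+\zeta_2'(Z^\Delta(t))\J^\Delta(t)\Big].$$
\end{cor}

\begin{proof}
Convergence in $\D$ implies local boundedness, convergence at $0$, and convergence at the continuity points of the limit. So by Theorems \ref{thm:main} and \ref{thm:known}(iii), the random variable in brackets converges a.s.\ to the one in Theorem \ref{thm:known}(iii). It is bounded in $L^2$ by \eqref{eq:UI}.
\end{proof}

\section{The Skorokhod problem and the derivative problem}\label{sec:det}

This section is deterministic. Unless indicated otherwise, constants depend only on the $d_i$, $n_i$, $c_i$ and on $M$.

\subsection{The Skorokhod problem}

Let $f\in\D(\R^J)$ with $f(0)\in G$. A pair $(h,\ell)\in\D(G)\times\D(\R^N_+)$ solves the \emph{Skorokhod problem} (SP) for $f$ if $h=f+R\ell$, $\ell(0)=0$, and each $\ell^i$ is nondecreasing with $d\ell^i$ carried by $\{t:h(t)\in F_i\}$. Under Assumption \ref{ass:B}, the solutions for two inputs satisfy
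\begin{equation}\label{eq:SM}
\norm{h_1-h_2}_t\leq C\norm{f_1-f_2}_t,\qquad t\geq0;
\end{equation}
see \cite[Theorem 2.2]{DI} or \cite[Theorem 3.3]{Ram}. Inputs with a single jump show that $\pi$ is Lipschitz. Comparing $f$ with $f(\cdot\wedge s)$ gives
\begin{equation}\label{eq:osc}
|h(t)-h(s)|\leq C\sup_{u\in[s,t]}|f(u)-f(s)|,\qquad s\leq t.
\end{equation}

\begin{lem}\label{lem:r0}
There is $r_0>0$ such that the faces met by any subset of $G$ of diameter at most $r_0$ form an admissible set.
\end{lem}

\begin{proof}
If $I$ is not admissible, the affine function $\sum_{i\in I}(\ip{x,n_i}-c_i)$ is positive on $G$. As $G$ is a polyhedron, this function attains its infimum $r_I>0$. On a set of diameter $r_0$ that meets every $F_i$, $i\in I$, the function is at most $Nr_0$. Take $r_0<\min_Ir_I/N$.
\end{proof}

For $h\in\D(G)$, let $m(h,T)$ be the least size of a partition of $[0,T]$ into intervals $E$ for which $\I_h(E)$ is admissible. We can cut $[0,T]$ into finitely many intervals on which $h$ oscillates by at most $r_0/2$. By Lemma \ref{lem:r0}, it follows that $m(h,T)$ is finite, and that $m(h_l,T)$ is bounded whenever $h_l\to h$ uniformly on $[0,T]$.

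\begin{lem}\label{lem:ell}
If $(h,\ell)$ solves the SP for $f$, then $|\ell(T)|\leq Cm(h,T)\norm{h-f}_T$. If $(h_l,\ell_l)$ solves the SP for $f_l$ and $\norm{f_l-f}_T\to0$, then $\norm{\ell_l-\ell}_T\to0$.
\end{lem}

\begin{proof}
By Assumption \ref{ass:indep}, $|v|\leq C|Rv|$ whenever $v\in\R^N$ has admissible support. For the first claim, apply this to the mass that $d\ell$ gives to each of the $m(h,T)$ intervals. For the second, cut $[0,T]$ as above. For large $l$, the values of $h$ and $h_l$ on any one piece form a set of diameter at most $r_0$. So the inequality applies to the mass that $d\ell_l-d\ell$ gives to any subinterval of a piece. Finally, $\norm{R\ell_l-R\ell}_T\to0$ by \eqref{eq:SM}.
\end{proof}

\subsection{The derivative problem}

\begin{defn}\label{def:dp}
Let $h\in\D(G)$ and $\psi\in\D(\R^J)$. A function $\phi\in\D(\R^J)$ solves the \emph{derivative problem} (DP) along $h$ for $\psi$ if $\eta\doteq\phi-\psi$ satisfies, for all $t\geq0$ and $s\in[0,t)$,
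$$\phi(t)\in\HH_{\I(h(t))},\qquad\eta(t)-\eta(t-)\in\VV_{\I(h(t))},\qquad\eta(t)-\eta(s)\in\VV_{\I_h((s,t])}.$$
\end{defn}

We use the same definition on other time intervals, and column by column for matrix-valued inputs. The conditions are linear in $(\phi,\psi)$ and are preserved under locally uniform limits. The first two say that
\begin{equation}\label{eq:jump}
\phi(t)=\cL_{\I(h(t))}\big(\phi(t-)+\psi(t)-\psi(t-)\big).
\end{equation}

\begin{lem}\label{lem:sup}
If $\phi$ solves the DP along $h$ for $\psi$, then $\norm{\phi}_T\leq C\norm{\psi}_T$. Moreover, if $\I_h([s,t])\subseteq I$ and $v\in\HH_I$, then
\begin{equation}\label{eq:compare}
\sup_{u\in[s,t]}|\phi(u)-v|\leq C|\phi(s)-v|+C\sup_{u\in[s,t]}|\psi(u)-\psi(s)|.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\norm{\eta}_B$ takes a value $r>\norm{\psi}_T/\delta$ on $[0,T]$, and let $\tau$ be the first time at which $\norm{\eta}_B\geq r$. Whenever $u\leq T$ and $h(u)\in F_i$,
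\begin{equation}\label{eq:slab}
|\ip{\eta(u),n_i}|=|\ip{\psi(u),n_i}|\leq\norm{\psi}_T<\delta r.
\end{equation}
So Lemma \ref{lem:norm} gives $\norm{\eta(\tau-)}_B\geq\norm{\eta(\tau)}_B\geq r$, and in particular $\tau>0$. Choose $s<\tau$ so close to $\tau$ that every face in $I'\doteq\I_h((s,\tau))$ is visited at times increasing to $\tau$. Then \eqref{eq:slab} gives $|\ip{\eta(\tau-),n_i}|<\delta r$ for $i\in I'$, and $\eta(\tau-)-\eta(s)\in\VV_{I'}$. Lemma \ref{lem:norm} now yields $\norm{\eta(s)}_B\geq r$, contrary to the choice of $\tau$. This proves the first claim. To obtain \eqref{eq:compare}, apply it on $[s,t]$, where $\phi-v$ solves the DP for $\phi(s)-v+\psi(\cdot)-\psi(s)$.
\end{proof}

The next lemma is the key estimate. The idea is that a vector added to the input at the start of a tour of the faces can be removed during the tour without changing the solution. Repeating this on $n$ tours multiplies the solution by $n$ while the input stays bounded, so the solution must decay.

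\begin{lem}\label{lem:BV}
Let $\phi$ solve the DP along $h$ for $\psi$. If $\psi$ is constant on $[s,t]$ and $I\doteq\I_h([s,t])$ is admissible, then the total variation of $\phi$ on $[s,t]$ is at most $C|\phi(s)|$.
\end{lem}

\begin{proof}
We use induction on $|I|$, noting that $\phi$ is constant if $I$ is empty. We work on $[s,t]$, where $\phi$ solves the DP for the constant input $\phi(s)$. After subtracting the constant solution $\cL_I\phi(s)$, we may assume that $\phi$ takes values in $\VV_I$. By \eqref{eq:compare} with $v=0$,
\begin{equation}\label{eq:mono}
|\phi(u')|\leq C|\phi(u)|,\qquad s\leq u\leq u'\leq t.
\end{equation}

Fix a partition of $[s,t]$. Let $u_0\doteq s$, and let $u_{j+1}$ be the first partition point after $u_j$ with $\I_h([u_j,u_{j+1}])=I$, as long as there is one. Write $\phi(u_j)=\sum_{i\in I}w_{ji}d_i$, and choose $s_{ji}\in[u_j,u_{j+1}]$ with $h(s_{ji})\in F_i$. The function $\phi1_{[u_j,t]}$ solves the DP for $\phi(u_j)1_{[u_j,t]}$, and the zero function solves the DP for $d_i1_{[s_{ji},t]}$. By linearity,
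$$\phi\sum_{j=k}^{k+n-1}1_{[u_j,t]}\qquad\text{solves the DP for}\qquad\sum_{j=k}^{k+n-1}\sum_{i\in I}w_{ji}d_i1_{[u_j,s_{ji})}.$$
At each time at most one $j$ contributes to this input, so it is bounded by $C|\phi(u_k)|$, by Assumption \ref{ass:indep} and \eqref{eq:mono}. Lemma \ref{lem:sup} then gives
$$n|\phi(u_{k+n})|\leq C|\phi(u_k)|.$$
Thus $|\phi(u_j)|$ is halved after a fixed number of steps, and $\sum_j|\phi(u_j)|\leq C|\phi(s)|$.

It remains to sum the absolute increments of $\phi$ along the partition from $u_j$ to $u_{j+1}$, or to $t$ for the last $j$. The final increment is at most $C|\phi(u_j)|$ by \eqref{eq:mono}. The others occur in an interval on which some face in $I$ is not visited, so their sum is at most $C|\phi(u_j)|$ by the induction hypothesis.
\end{proof}

\begin{prop}\label{prop:dm}
For every $h\in\D(G)$ and RCLL $\psi$, the DP along $h$ for $\psi$ has a unique solution $\Lambda_h\psi$. If $\psi$ is a step function, then
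\begin{equation}\label{eq:BV}
\Var_1(\Lambda_h\psi,T)\leq Cm(h,T)\Var_1(\psi,T).
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:sup}. By the same lemma, linearity, and the density of step functions, it suffices to consider $\psi=v1_{[s,\infty)}$. Let $[0,\tau)$ be the largest interval of this form on which a solution $\phi$ exists. Then $\tau\geq s$, since $\phi=0$ is a solution before $s$. Suppose $\tau<\infty$. If $\tau>s$, the faces visited just before $\tau$ all contain $h(\tau-)$, so $\phi(\tau-)$ exists by Lemma \ref{lem:BV}. If $\tau=s$, then $\phi(\tau-)=0$. Define $\phi(\tau)$ by \eqref{eq:jump}. The faces visited just after $\tau$ all contain $h(\tau)$, so keeping $\phi$ constant extends the solution beyond $\tau$. Hence $\tau=\infty$.

For \eqref{eq:BV}, we have $|\phi|\leq C|v|$ by Lemma \ref{lem:sup}. So each of the $m(h,T)$ intervals contributes at most $C|v|$ by Lemma \ref{lem:BV}, and so does each passage from one interval to the next.
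\end{proof}

The linear map $\Lambda_h$ is the \emph{derivative map} along $h$. By Lemma \ref{lem:sup}, the restriction of $\Lambda_h\psi$ to $[0,t]$ depends only on that of $\psi$. The following theorem is proved in Section \ref{sec:cont}.

\begin{theorem}\label{thm:cont}
Let $h_l\in\D(G)$ and $\psi_l\in\D(\R^{J\times M})$ converge uniformly on compact intervals to continuous functions $h$ and $\psi$, with $\psi(0)\in\HH_{\I(h(0))}$. Suppose that for every $t>0$:
\begin{itemize}
\item[(a)] if $\I(h(t))=\{i\}$ and $r>0$, then $h_l$ visits $F_i$ during $[t-r,t+r]$ for all large $l$;
\item[(b)] if $|\I(h(t))|\geq2$ and $i\in\I(h(t))$, then $\I(h(s))=\{i\}$ at times $s<t$ arbitrarily close to $t$.
\end{itemize}
Then $\Lambda_{h_l}\psi_l\to\Lambda_h\psi$ in $\D(\R^{J\times M})$.
\end{theorem}

\begin{remark}\label{rmk:a}
Suppose $(h_l,\ell_l)$ solves an SP and $R\ell_l\to R\ell$ locally uniformly, where $R\ell$ is nonconstant near every $t>0$ with $|\I(h(t))|=1$. Then (a) holds. Indeed, for small $r$ and large $l$, the function $\ell_l$ is nonconstant on $[t-r,t+r]$, and $F_i$ is the only face that $h_l$ can visit there. So, under our standing assumptions, Theorem \ref{thm:cont} contains \cite[Theorem 6.15]{LR}.
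\end{remark}

\section{Convergence of the Euler scheme for the reflected diffusion}\label{sec:EulerRD}

Fix $T\geq1$. Let $\rho^\Delta(t)\doteq\Delta\lfloor t/\Delta\rfloor$ for $\Delta>0$, and set $\rho^0(t)\doteq t$ and $(Z^0,L^0)\doteq(Z,L)$. For $\Delta\geq0$ define the continuous process $\bX^\Delta=(X^\Delta,Y^\Delta,\Phi^\Delta)$ by
\begin{align*}
X^\Delta(t)&=x_0+\sum_k\int_0^t\sigma_k(Z^\Delta)\,dW^k,\\
Y^\Delta(t)&=\sum_k\int_0^t\big(D_k(Z^\Delta)+A_k(Z^\Delta)\,Y^\Delta\circ\rho^\Delta\big)\,dW^k,\\
\Phi^\Delta(t)&=\mathrm{Id}+\sum_k\int_0^tA_k(Z^\Delta)\,\Phi^\Delta\circ\rho^\Delta\,dW^k.
\end{align*}
Then $(Z^\Delta,L^\Delta)$ solves the SP for $X^\Delta\circ\rho^\Delta$. The processes $Y^\Delta$ and $\Phi^\Delta$ describe the linearized equation without projections. For $\Delta>0$ the integrals are finite sums, so they are defined for all such $\Delta$ simultaneously.

For $p\geq2$, $s\leq t\leq T$ and progressive integrands $f_k$, the Burkholder--Davis--Gundy and Minkowski inequalities give
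\begin{equation}\label{eq:BDG}
\Big|\sup_{u\in[s,t]}\Big|\sum_k\int_s^uf_k\,dW^k\Big|\,\Big|_p^2\leq C\sum_k\int_s^t|f_k(u)|_p^2\,du.
\end{equation}
By \eqref{eq:osc} and Assumption \ref{ass:coef}, the integrands defining $\bX^\Delta$ are at most $C(1+\norm{\bX^\Delta}_u)$ at time $u$. So \eqref{eq:BDG} and Gronwall's inequality, after the usual localization, bound all moments of $\norm{\bX^\Delta}_T$ uniformly in $\Delta$. Then \eqref{eq:BDG} gives $|\bX^\Delta(t)-\bX^\Delta(s)|_p\leq C(t-s)^{1/2}$, and Kolmogorov's criterion \cite[Theorem I.2.1]{RY} yields
\begin{equation}\label{eq:mom}
\sup_{\Delta\in[0,T]}\big|[\bX^\Delta]_{a,T}\big|_p<\infty,\qquad a<\tfrac12,\quad p\geq2.
\end{equation}
To control all step sizes at once, we apply the criterion again, this time in $\Delta$.

\begin{prop}\label{prop:kolm}
For each $a\in(0,\frac12)$ there is $\beta\in(0,\frac13)$, not depending on $T$, such that a.s.
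$$\sup_{0<\Delta\leq1/2}\Delta^{-\beta}[\bX^\Delta-\bX^0]_{a,T}<\infty.$$
\end{prop}

\begin{proof}
Let $0\leq\Delta'<\Delta\leq\frac12$ and $\ve\doteq\Delta-\Delta'$. We claim that, for $s\in[0,T]$ outside a deterministic set $E$ of measure at most $C\ve^{1/3}$,
\begin{equation}\label{eq:two}
|\rho^\Delta(s)-\rho^{\Delta'}(s)|\leq C\ve^{1/3},\qquad|Z^\Delta(s)-Z^{\Delta'}(s)|\leq C\norm{X^\Delta-X^{\Delta'}}_s+C[X^\Delta]_{1/3,T}\,\ve^{1/9}.
\end{equation}
If $\Delta^3\leq\ve$, then $|\rho^\Delta-\rho^{\Delta'}|\leq\Delta\leq\ve^{1/3}$ everywhere, and \eqref{eq:SM} gives the claim with $E=\emptyset$. If $\ve<\Delta^3$, then $\Delta'\geq\Delta/2$. Let $E$ be the union of the intervals $[n\Delta',n\Delta)$ over $n\leq T/\Delta'$. Its measure is at most $(T/\Delta')^2\ve\leq C\ve^{1/3}$. For $s\notin E$, the integers $\lfloor s/\Delta\rfloor$ and $\lfloor s/\Delta'\rfloor$ have a common value $n$, and $|j\Delta-j\Delta'|\leq T\ve/\Delta\leq T\ve^{1/3}$ for $j\leq n$. The claim follows by applying \eqref{eq:SM} at time $n$ to the inputs $X^\Delta(\Delta\lfloor\cdot\rfloor)$ and $X^{\Delta'}(\Delta'\lfloor\cdot\rfloor)$.

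We now use \eqref{eq:BDG}, with \eqref{eq:two} off $E$ and the moment bounds on $E$, to get
$$\big|\norm{X^\Delta-X^{\Delta'}}_t\big|_p^2\leq C\ve^{2/9}+C\int_0^t\big|\norm{X^\Delta-X^{\Delta'}}_s\big|_p^2\,ds.$$
By Gronwall's inequality and \eqref{eq:two}, $|Z^\Delta(s)-Z^{\Delta'}(s)|_p\leq C\ve^{1/9}$ for $s\notin E$ and every $p\geq2$. For the other two components, the difference of the integrands at $s\notin E$ is at most
$$C(1+\norm{\bX^\Delta}_T)|Z^\Delta(s)-Z^{\Delta'}(s)|^\gamma+C[\bX^\Delta]_{1/3,T}\,\ve^{1/9}+C\norm{\bX^\Delta-\bX^{\Delta'}}_s.$$
The Cauchy--Schwarz inequality and the same Gronwall argument give $\big|\norm{\bX^\Delta-\bX^{\Delta'}}_T\big|_p\leq C\ve^{\gamma/9}$. Interpolating with \eqref{eq:mom} by means of \eqref{eq:interp}, we find $\beta\in(0,\frac13)$, depending only on $a$ and $\gamma$, such that
$$\big|[\bX^\Delta-\bX^{\Delta'}]_{a,T}\big|_p\leq C|\Delta-\Delta'|^{2\beta},\qquad p\geq2.$$

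Take $p>1/\beta$ and apply Kolmogorov's criterion to the real-valued process $\Delta\mapsto[\bX^\Delta-\bX^0]_{a,T}$, which vanishes at $0$. This proves the stated bound for dyadic rational $\Delta$. Since $W$ and $\pi$ are continuous, $\bX^\Delta(t)$ is continuous in $\Delta>0$. Hence $[\bX^\Delta-\bX^0]_{a,T}$ is lower semicontinuous in $\Delta>0$, and the bound extends to all $\Delta\in(0,\frac12]$.
\end{proof}

Let $\cT^\Delta\doteq\{t_n\leq T:\I(Z^\Delta(t_n))\neq\emptyset\}$ be the set of boundary times of the scheme. Let $\cN_j^\Delta$ be the number of dyadic intervals $[k2^{-j},(k+1)2^{-j})$ that meet $\cT^\Delta$.

\begin{prop}\label{prop:Z}
Almost surely, $(Z^\Delta,L^\Delta)\to(Z,L)$ uniformly on $[0,T]$ as $\Delta\downarrow0$. Furthermore, there is $\theta\in(0,1)$, not depending on $T$, such that a.s.
$$\sup_{0<\Delta\leq1/2}\ \sup_{j\geq0}\ 2^{-j\theta}\cN_j^\Delta<\infty.$$
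\end{prop}

\begin{proof}
Here constants may be random. Take $\beta$ from Proposition \ref{prop:kolm} with $a=\frac13$. Then $\norm{X^\Delta\circ\rho^\Delta-X^0}_T\leq C\Delta^\beta$. So $\norm{Z^\Delta-Z}_T\leq C\Delta^\beta$ by \eqref{eq:SM}, and $\norm{L^\Delta-L}_T\to0$ by Lemma \ref{lem:ell}.

By Assumption \ref{ass:ell}, the quadratic variation of the continuous semimartingale $\ip{Z,n_i}-c_i$ grows at rate at least $c$. Its local time at time $T+1$ is RCLL and compactly supported in the space variable, hence bounded. The occupation times formula \cite[Corollary VI.1.6, Theorem VI.1.7]{RY} therefore gives
$$\operatorname{Leb}\big\{s\leq T+1:\min_i(\ip{Z(s),n_i}-c_i)\leq r\big\}\leq Cr,\qquad r>0.$$
Let $\ve\doteq\max(2^{-j},\Delta)$. Pick a point of $\cT^\Delta$ in each of the $\cN_j^\Delta$ intervals, and keep every second one. The points $u$ that remain are at least $\ve$ apart, so the intervals $[u,u+\ve)$ are disjoint. On these intervals $\min_i(\ip{Z,n_i}-c_i)\leq C\ve^\beta$, because $\norm{Z^\Delta-Z}_T\leq C\ve^\beta$ and $Z$ is $\frac13$-H\"older by \eqref{eq:osc}. Thus $\ve\cN_j^\Delta\leq C\ve^\beta$, and we can take $\theta\doteq1-\beta$.
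\end{proof}

\section{Convergence of the Euler scheme for the derivative process}\label{sec:EulerDP}

With $\theta$ as in Proposition \ref{prop:Z}, choose $q\in(1,2)$ with $q>2\theta$, and then $a_0<a<\frac12$ so close to $\frac12$ that
\begin{equation}\label{eq:exp}
a_0q>\theta,\qquad a+1/q>1.
\end{equation}
By It\^o's formula, $\det\Phi^0$ solves a scalar linear equation with bounded coefficients, so it never vanishes. Fix an integer $T\geq1$. Fix also an outcome in the almost sure event on which $\Phi^0$ is invertible, $W$ and $\bX^0$ are locally H\"older of every order below $\frac12$, and Theorem \ref{thm:known}(ii) and Propositions \ref{prop:kolm} and \ref{prop:Z} hold for all integer horizons. Until the last two steps of Section \ref{sec:proof}, constants may depend on this outcome and on $T$, and $\Delta$ is sufficiently small.

We then have the following facts. The numbers $m(Z^\Delta,T)$ are bounded. The inverse $\Psi^\Delta\doteq(\Phi^\Delta)^{-1}$ exists on $[0,T]$, and $[\Psi^\Delta-\Psi^0]_{a,T}\to0$. By Remark \ref{rmk:a}, hypotheses (a) and (b) of Theorem \ref{thm:cont} hold for $h=Z$ and $h_l=Z^{\Delta_l}$, along every sequence $\Delta_l\downarrow0$.

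\subsection{A linear equation for the scheme}

Define the continuous process
\begin{equation}\label{eq:H}
\cH^\Delta(t)\doteq\sum_k\int_0^t\big(D_k(Z^\Delta)+A_k(Z^\Delta)\J^\Delta\big)\,dW^k.
\end{equation}
Comparing the recursion for $\J^\Delta$ with Definition \ref{def:dp} and \eqref{eq:jump}, we see that
\begin{equation}\label{eq:JH}
\J^\Delta=\Lambda_{Z^\Delta}\big(x_0'+R'L^\Delta+\cH^\Delta\circ\rho^\Delta\big).
\end{equation}
For a function $\psi$ and a step function $Q$, both with values in $\R^{J\times M}$, let
$$P^\Delta\psi\doteq\Lambda_{Z^\Delta}(\psi\circ\rho^\Delta)-\psi\circ\rho^\Delta,\qquad S^\Delta Q(t)\doteq-\Phi^\Delta(t)\int_0^td\Psi^\Delta(u)\,Q(u).$$
The last integral is a finite sum. Also let $Q_0^\Delta\doteq\Lambda_{Z^\Delta}(x_0'+R'L^\Delta)$.

\begin{lem}\label{lem:duhamel}
On $[0,T]$ we have $\cH^\Delta=Y^\Delta+S^\Delta Q_0^\Delta+S^\Delta P^\Delta\cH^\Delta$.
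\end{lem}

\begin{proof}
By \eqref{eq:JH}, $\J^\Delta=\cH^\Delta\circ\rho^\Delta+Q$, where $Q\doteq Q_0^\Delta+P^\Delta\cH^\Delta$. With $\delta_0Q\doteq Q(0)$, we claim that
$$\cH^\Delta(t)+Q(t)=Y^\Delta(t)+\Phi^\Delta(t)\sum_{0\leq t_n\leq t}\Psi^\Delta(t_n)\,\delta_nQ.$$
Indeed, both sides start at $Q(0)$ and jump by $\delta_nQ$ at $t_n$. If either side has the value $y$ at $t_n$, then on $[t_n,t_{n+1})$ it equals $y+\sum_k\big(D_k(Z^\Delta(t_n))+A_k(Z^\Delta(t_n))y\big)(W^k(t)-W^k(t_n))$. This proves the claim. By summation by parts, the right side equals $Y^\Delta(t)+Q(t)+S^\Delta Q(t)$.
\end{proof}

\subsection{Bounds on the two operators}

\begin{lem}\label{lem:P}
If $\psi(0)=0$ and $t\leq T$, then $\Var_q(P^\Delta\psi,t)\leq C[\psi]_{a_0,t}$.
\end{lem}

\begin{proof}
Let $\psi_j(u)\doteq\psi(2^{-j}\lfloor2^ju\rfloor)$ for $j\geq0$, let $\psi_{-1}\doteq0$, and let $\chi_j\doteq\psi_j-\psi_{j-1}$. Then $\psi=\sum_{j\geq0}\chi_j$, each $\chi_j$ is constant on dyadic intervals of length $2^{-j}$, and $\norm{\chi_j}_t\leq C2^{-ja_0}[\psi]_{a_0,t}$. By \eqref{eq:jump}, the function $\eta=P^\Delta\chi_j$ satisfies
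$$\eta(t_n)=\cL_{\I(Z^\Delta(t_n))}\big(\eta(t_n-)+\chi_j(t_n)\big)-\chi_j(t_n).$$
So on $[0,T]$ it depends only on the values of $\chi_j$ on $\cT^\Delta$. We may therefore set $\chi_j$ to zero outside $\cN_j^\Delta$ dyadic intervals, after which $\Var_1(\chi_j,t)\leq2\cN_j^\Delta\norm{\chi_j}_t$. By \eqref{eq:interp}, Lemma \ref{lem:sup}, \eqref{eq:BV} and Proposition \ref{prop:Z},
$$\Var_q(P^\Delta\chi_j,t)\leq C(\cN_j^\Delta)^{1/q}\norm{\chi_j}_t\leq C2^{j(\theta/q-a_0)}[\psi]_{a_0,t}.$$
This is summable in $j$ by \eqref{eq:exp}.
\end{proof}

\begin{lem}\label{lem:S}
For step functions $Q$ and $t\leq T$, $[S^\Delta Q]_{a,t}\leq C\Var_q(Q,t)$. If $Q^\Delta$ are step functions such that $\Var_q(Q^\Delta,T)$ is bounded and $Q^\Delta$ converges almost everywhere as $\Delta\downarrow0$, then $S^\Delta Q^\Delta$ converges uniformly on $[0,T]$.
\end{lem}

\begin{proof}
Since $a+1/q>1$, Young's inequality \cite{Young} states that, for $a$-H\"older $g$ and $s\leq u\leq t$,
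\begin{equation}\label{eq:young}
\Big|\int_s^udg\,Q\Big|\leq C[g]_{a,t}(u-s)^a\Var_q(Q,t).
\end{equation}
The first claim follows because $\Phi^\Delta$ and $\Psi^\Delta$ are bounded in the $a$-H\"older norm. For the second, let $\ve>0$. As $\Psi^0$ is H\"older of an order greater than $a$, mollification and \eqref{eq:interp} provide a smooth $g$ with $[\Psi^0-g]_{a,T}<\ve$. By \eqref{eq:young}, for small $\Delta$ the function $\int_0^\cdot d\Psi^\Delta Q^\Delta$ is uniformly within $C\ve$ of $\int_0^\cdot g'Q^\Delta\,du$. The latter converges uniformly by bounded convergence. So the former is uniformly Cauchy as $\Delta\downarrow0$. Since $\Phi^\Delta$ also converges uniformly, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Convergence of $(Z^\Delta,L^\Delta)$ was shown in Proposition \ref{prop:Z}. The rest of the proof has four steps.

\emph{The Neumann series.} Let $\mathcal C$ be the space of $a$-H\"older functions on $[0,T]$ that vanish at $0$. Let $\psi\in\mathcal C$ and $r>0$. Splitting any interval $[s,u]$ longer than $r$ at $u-r$, we get
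$$[\psi]_{a_0,t}\leq r^{a-a_0}[\psi]_{a,t}+T^{a-a_0}[\psi]_{a,t-r}.$$
Equip $\mathcal C$ with the norm $\sup_{t\leq T}e^{-\lambda t}[\psi]_{a,t}$. By the last display and Lemmas \ref{lem:P} and \ref{lem:S}, the operator $S^\Delta P^\Delta$ on $\mathcal C$ has norm at most $C(r^{a-a_0}+e^{-\lambda r})$. We make this at most $\frac12$ by choosing $r$ small and then $\lambda$ large, independently of $\Delta$. Since $\cH^\Delta\in\mathcal C$, Lemma \ref{lem:duhamel} gives
\begin{equation}\label{eq:neumann}
\cH^\Delta=\sum_{n\geq0}(S^\Delta P^\Delta)^n(Y^\Delta+S^\Delta Q_0^\Delta).
\end{equation}

\emph{Convergence of each term.} Call a family $\{\psi^\Delta\}$ \emph{good} if it is bounded in $\mathcal C$ and converges uniformly on $[0,T]$ as $\Delta\downarrow0$. The family $Y^\Delta$ is good by Proposition \ref{prop:kolm}. Since $L^\Delta$ is nondecreasing and bounded on $[0,T]$, \eqref{eq:BV} shows that $\Var_1(Q_0^\Delta,T)$ is bounded. By Theorem \ref{thm:cont}, $Q_0^\Delta$ converges in $\D$, hence almost everywhere. So $S^\Delta Q_0^\Delta$ is good by Lemma \ref{lem:S}.

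Now let $\psi^\Delta$ be good, and extend it as a constant after $T$. Then $P^\Delta\psi^\Delta$ has bounded $q$-variation by Lemma \ref{lem:P}, and converges almost everywhere by Theorem \ref{thm:cont}. So $S^\Delta P^\Delta\psi^\Delta$ is good by Lemma \ref{lem:S}. By induction, every term of \eqref{eq:neumann} converges uniformly, and the $n$th term is at most $C2^{-n}$. As $T$ was arbitrary, $\cH^\Delta$ converges locally uniformly to a continuous function $\bar\cH$ with $\bar\cH(0)=0$. By \eqref{eq:JH} and Theorem \ref{thm:cont},
$$\J^\Delta\to\bar\J\doteq\Lambda_Z(x_0'+R'L+\bar\cH)\qquad\text{in }\D(\R^{J\times M}).$$

\emph{Identification of the limit.} The convergence just proved holds almost surely. In particular it holds along $\Delta=1/n$, so $\bar\J$ is adapted, by the usual conditions. Along this sequence the integrands in \eqref{eq:H} converge a.s.\ in $L^2[0,T]$, by bounded convergence. The stochastic integrals therefore converge in probability, and
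$$\bar\cH(t)=\sum_k\int_0^t\big(D_k(Z)+A_k(Z)\bar\J\big)\,dW^k.$$
Thus $\bar\J$ satisfies Definition \ref{def:J}, and $\bar\J=\J$ by pathwise uniqueness.

\emph{Moments.} Constants are now deterministic. If $\Delta>T$, then $\J^\Delta=x_0'$ on $[0,T]$, so let $\Delta\leq T$. For $r>0$, the level sets of $u\mapsto\lfloor\rho^\Delta(u)/r\rfloor$ cut $[0,T]$ into at most $1+T/r$ intervals. By \eqref{eq:osc}, $Z^\Delta$ oscillates by at most $C[X^\Delta]_{1/3,T}\,r^{1/3}$ on each of them. Choosing $r$ to make this equal to $r_0$, and using Lemmas \ref{lem:r0} and \ref{lem:ell}, we obtain
$$m(Z^\Delta,T)\leq C(1+[X^\Delta]_{1/3,T})^3,\qquad|L^\Delta(T)|\leq C(1+[X^\Delta]_{1/3,T})^4.$$
So $L^\Delta(T)$ is bounded in $L^p$ by \eqref{eq:mom}. Then \eqref{eq:JH}, Lemma \ref{lem:sup} and \eqref{eq:BDG} give
$$\big|\norm{\J^\Delta}_t\big|_p^2\leq C+C\int_0^t\big|\norm{\J^\Delta}_s\big|_p^2\,ds,\qquad t\leq T.$$
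Both sides are finite because the scheme takes finitely many steps. Gronwall's inequality yields \eqref{eq:UI}.\qed

\section{Continuity of the derivative map}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $\phi_l\doteq\Lambda_{h_l}\psi_l$. It suffices to show that every subsequence has a further subsequence that converges to $\Lambda_h\psi$.

\emph{Compactness.} Choose step functions $\psi^k$ converging to $\psi$ locally uniformly. Recall that $m(h_l,T)$ is bounded for each $T$. By \eqref{eq:BV}, Helly's selection theorem and a diagonal argument, we may pass to a subsequence along which, for every $k$, $\Lambda_{h_l}\psi^k$ converges pointwise to a function of locally bounded variation. By Lemma \ref{lem:sup}, $\phi_l$ then converges pointwise to a function $\bar\phi$ that is a locally uniform limit of these functions. So $\bar\phi$ has one-sided limits, and $\phi(t)\doteq\bar\phi(t+)$ is RCLL with $\phi(t-)=\bar\phi(t-)$ for $t>0$.

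\emph{Behavior near one time.} Fix $t>0$, and let $I\doteq\I(h(t))$ and $v\doteq\phi(t-)$. For small $r$ and large $l$, the path $h_l$ visits only faces in $I$ during $[t-r,t+r]$. We write $o(1)$ for errors that vanish, uniformly on the interval in question, when $l\to\infty$ and then $r\downarrow0$. Thus $\phi_l(t-r)=v+o(1)$, and $\psi_l=\psi(t)+o(1)$ on $[t-r,t+r]$. We claim that there are times $\tau_l\in[t-r,t+r]$ such that
\begin{equation}\label{eq:local}
\phi_l=v+o(1)\ \text{ on }[t-r,\tau_l),\qquad\phi_l=\cL_Iv+o(1)\ \text{ on }[\tau_l,t+r].
\end{equation}
Whenever this holds, evaluation at $t+r$ shows that
\begin{equation}\label{eq:limitjump}
\phi(t)=\cL_I\phi(t-)\in\HH_I.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $v\in\HH_I$, as happens when $I$ is empty. Then \eqref{eq:local} follows from \eqref{eq:compare}, with $\tau_l\doteq t-r$.
\item Suppose $I=\{i\}$. Let $\tau_l$ be the first time in $[t-r,t+r]$ at which $h_l$ lies in $F_i$; it exists by (a) and right-continuity. On $[t-r,\tau_l)$ the function $\phi_l-\psi_l$ is constant, which gives the first half of \eqref{eq:local}. Next, $\phi_l(\tau_l)$ lies in $\HH_I$ and differs from $v+o(1)$ by an element of $\VV_I$. So $\phi_l(\tau_l)=\cL_Iv+o(1)$, and \eqref{eq:compare} gives the second half.
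\item Suppose $|I|\geq2$, and let $i\in I$. By (b) there are times $s\uparrow t$ with $\I(h(s))=\{i\}$. By the second case, \eqref{eq:limitjump} holds at these times, so $\phi(s)\in\HH_{\{i\}}$. Letting $s\uparrow t$ gives $v\in\HH_{\{i\}}$. Hence $v\in\HH_I$, and the first case applies.
\end{itemize}
At time zero, $\I(h_l(0))\subseteq\I(h(0))$ for large $l$ and $\psi(0)\in\HH_{\I(h(0))}$, so \eqref{eq:jump} gives $\phi_l(0)\to\psi(0)$. By \eqref{eq:compare}, $\phi_l=\psi(0)+o(1)$ on $[0,r]$. In particular, $\phi(0)=\psi(0)$.

\emph{Conclusion.} We have just verified the first two conditions of Definition \ref{def:dp} for $\phi$. For the third, let $s<s'<t<t'$. Since $h$ is continuous, $\I_{h_l}([s',t'])\subseteq\I_h([s',t'])$ for large $l$, and $\I_h([s',t'])\subseteq\I_h((s,t])$ when $t'$ is close to $t$. So the increment of $\phi_l-\psi_l$ from $s'$ to $t'$ lies in $\VV_{\I_h((s,t])}$. Letting $l\to\infty$, and then $s'\downarrow s$ and $t'\downarrow t$, gives the third condition. Thus $\phi=\Lambda_h\psi$.

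Finally, by \cite[Chapter 3, Proposition 6.5]{EK}, $\phi_l\to\phi$ in the $J_1$-topology provided that two conditions hold. First, $\phi_l(t_l)\to\phi(0)$ whenever $t_l\to0$. Second, whenever $s_l\leq t_l$ both tend to some $t>0$, the distance from $(\phi_l(s_l),\phi_l(t_l))$ to the set
$$\{(\phi(t-),\phi(t-)),\ (\phi(t-),\phi(t)),\ (\phi(t),\phi(t))\}$$
tends to zero. The first condition was shown above, and the second follows from \eqref{eq:local} and \eqref{eq:limitjump}.
\end{proof}

\end{document}
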